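\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\cut}[1]{(#1,\compl{#1})}
\newcommand{\cl}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\HC}{\textsc{Hamiltonian Cycle}}
\newcommand{\EDS}{\textsc{Edge Dominating Set}}
\newcommand{\MC}{\textsc{MaxCut}}
\newcommand{\GC}{\textsc{Graph Coloring}}
\newcommand{\VP}{\textsc{Vector Partition}}

\title{From Splits to Rank-width:\\ Tight Exponents for Four Basic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problems \MC, \GC, \HC\ and \EDS\ are solvable in polynomial time on
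graphs of bounded clique-width, and under the Exponential Time Hypothesis
(ETH) we know how the degree of the polynomial must grow with the width.
For rank-width, which is never larger and which we know how to compute,
there has been a wide gap between the upper and the lower bound for each
of the four problems. We close these gaps.

Using the certificate framework of S\ae{}ther and Telle
\cite{ST}, we solve \HC\ and \EDS\ on graphs of rank-width $k$ in time
$f(k)n^{3k+O(1)}$. This lowers the exponent from $2^{O(k)}$ to $O(k)$,
which is optimal under ETH. It also gives the optimal exponent for
clique-width when no expression is supplied. For the other two problems no
such improvement is possible: under ETH the exponent is $2^{\Theta(k)}$
for \MC\ and $2^{\Theta(k^2)}$ for \GC.
\end{abstract}

\section{Introduction}

Clique-width carries much of the algorithmic theory of treewidth over to
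dense graphs. Every problem expressible in $\mathrm{MSO}_1$ logic is fixed
parameter tractable (FPT) in this parameter \cite{CMR}. Many other problems
take polynomial time when it is bounded, but with a degree that grows with
the width. The standard examples are \MC, \GC, \HC\ and \EDS, which Fomin
et al.\ \cite{FGLS10,FGLS14} proved W[1]-hard, and whose degree is by now
known. Given a clique-width expression with $k$ labels, \MC\ and \EDS\
\cite{FGLS14} as well as \HC\ \cite{BKK} can be solved in time $n^{O(k)}$,
and \GC\ in time $n^{2^{O(k)}}$ \cite{KR}. Under the Exponential Time
Hypothesis (ETH) these exponents cannot be lowered to $o(k)$ and $2^{o(k)}$
respectively, even at the cost of a factor $f(k)$ \cite{FGLS14,FGLSZ}.

In general the expression is not given, and it is obtained by way of
rank-width. Oum and Seymour \cite{OS} showed that rank-width is at most
clique-width, and that a decomposition of rank-width $k$ can be turned into
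an expression with fewer than $2^{k+1}$ labels. Optimal rank decompositions
can be found in FPT time \cite{HO,KO}, but the conversion loses an
exponential. On graphs of rank-width $k$ it gives the exponent $2^{O(k)}$
for \MC, \HC\ and \EDS, against a lower bound that is only linear. For
\GC, Ganian et al.\ \cite{GHO} reached the exponent $2^{O(k^2)}$ by working
directly on the rank decomposition, against a lower bound of
$2^{\Omega(k)}$. What are the true exponents? In particular, can any of
these problems be solved in time $f(k)n^{O(k)}$ for rank-width $k$? We
determine all four exponents, and it turns out that two of the problems
can.

Several earlier works are close to ours. Bergougnoux, Korhonen and Nederlof
\cite{BKN} gave the first tight lower bounds for rank-width, for FPT
problems such as \textsc{Independent Set}, and raised the question of
optimality for problems that are not FPT. Bergougnoux, Chekan and Kratsch
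\cite{BCK} studied multi-clique-width, where a vertex may carry several
labels. Given an expression of width $k$ they solve \HC\ and \EDS\ in time
$n^{O(k)}$, and they show that \MC\ needs the exponent $2^{\Omega(k)}$. In
that setting the edges across each cut are a union of $k$ complete
bipartite graphs. A cut of rank $k$ over $\FF_2$ may need $2^{\Omega(k)}$
such graphs, so their algorithms do not answer our question. Our bound for
\MC\ is the counterpart of theirs for rank-width.

Our argument has a parallel in the work of S\ae{}ther and Telle \cite{ST} on
sm-width. They allow two kinds of cuts, namely splits and cuts with no
large matching, and they trim a set of partial solutions in one of two
ways. Across a split, it only matters \emph{how many} edges a partial
solution asks for. Across a cut with no large matching, only a bounded
amount of information about a vertex cover matters. We show that, as seen
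from a fixed solution and at any one order of magnitude, every cut of rank
$k$ consists of at most $k$ parts of the first kind and a remainder of the
second kind. The parts vary with the order of magnitude. But each of the
$\log n$ binary orders of magnitude costs only one bit per part, so about
$2^{k\log n}=n^k$ partial solutions are enough, although the cut may have
$2^k$ classes of vertices with different neighborhoods. The parts are
strong components in the manner of Dulmage and Mendelsohn \cite{DM}.
Rounding counters on a geometric scale was used for approximation by Lampis
\cite{Lampis}; here the rounding errors can be repaired and the algorithms
are exact.

In Section~\ref{sec:prelim} we define a kind of decomposition that covers
both rank-width and sm-width. Section~\ref{sec:sketch} contains the
argument just outlined. In Section~\ref{sec:dp} we combine it with the
certificate framework of \cite{ST} and solve \HC\ and \EDS\ in time
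$2^{2^{O(k)}}n^{3k+O(1)}$ on graphs of rank-width $k$. The same bound then
holds for graphs of clique-width $k$, and to our knowledge these are the
first algorithms with exponent $O(k)$ that need no expression. In
Section~\ref{sec:lower} we show that under ETH there is no algorithm with
runtime $f(k)n^{2^{o(k)}}$ for \MC, nor with runtime $f(k)n^{2^{o(k^2)}}$
for \GC. Section~\ref{sec:conclusion} sums up.

\section{Preliminaries}\label{sec:prelim}

The input graph $G=(V,E)$ is simple and undirected and has $n\ge 3$
vertices. For $A\subseteq V$ we write $\compl A=V\setminus A$. Logarithms
are binary, $0\in\NN$, and $f$ stands for a computable function. For a
vector $a$ and a set $K$ of its coordinates, $a(K)$ is the sum of the
entries in $K$. The \emph{support} of a vector or matrix is the set of
positions of its non-zero entries.

A \emph{branch decomposition} of $G$ is a rooted tree whose leaves are the
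vertices of $G$ and whose inner nodes have two children each. The set of
leaves below a node $w$ is $V_w$, and the cuts of the decomposition are the
pairs $\cut{V_w}$. Two nodes $w,z$ are \emph{disjoint} if
$V_w\cap V_z=\emptyset$. The \emph{rank} of a cut $\cut A$ is the rank over
$\FF_2$ of the $A\times\compl A$ submatrix of the adjacency matrix. The
\emph{rank-width} of $G$ is the least $k$ such that some branch
decomposition has only cuts of rank at most $k$. An ordering of $V$ gives a
branch decomposition in which each $V_w$ is a prefix or a single vertex. We
rely on the following results.

\begin{theorem}[\cite{OS,KO}]\label{thm:rw}
The rank-width of a graph is at most its clique-width. For a graph of
rank-width $k$, a branch decomposition with all cuts of rank at most $k$
can be found in time $2^{O(k^2)}n^{O(1)}$.
\end{theorem}

\begin{theorem}[\cite{FGLS14,FGLSZ}]\label{thm:known}
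Unless ETH fails, neither \EDS\ nor \HC\ can be solved in time
$f(k)n^{o(k)}$ on graphs of clique-width at most $k$.
\end{theorem}

\begin{theorem}[\cite{Lenstra,Kannan}]\label{thm:ilp}
Given a system of linear inequalities with $p$ variables and encoding
length $L$, one can find an integer solution, or decide that there is none,
in time $p^{O(p)}L^{O(1)}$.
\end{theorem}

Two vertices of $A$ are in the same \emph{class} of $A$ if they have the
same neighbors in $\compl A$. The set of classes is $\cl(A)$. If $A_1,A_2$
are disjoint, then between a class of $A_1$ and a class of $A_2$ either all
edges or no edges are present, and in the first case we call the classes
\emph{adjacent}. Moreover, each class of $A_1$ or $A_2$ lies inside a class
of $A_1\cup A_2$.

A \emph{staircase} of length $p$ in the cut $\cut A$ is a sequence of pairs
$(X_1,Y_1),\dots,(X_p,Y_p)$ in $\cl(A)\times\cl(\compl A)$ such that $X_i$
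is adjacent to $Y_i$, and $X_h$ is not adjacent to $Y_i$ for $h<i$. This is
a uniquely restricted matching \cite{GHL} of classes. Let $s\ge 2$ and
$0\le t\le s$. We call $\cut A$ an \emph{$(s,t)$-cut} if each side has at
most $s$ classes, and every staircase whose classes all have more than $s$
vertices has length at most $t$. An \emph{$(s,t)$-decomposition} is a branch
decomposition with only $(s,t)$-cuts.

A \emph{split} is a cut with at least two vertices on each side whose
crossing edges form a complete bipartite graph. The \emph{sm-value} of a
cut \cite{ST} is $1$ for a split, and otherwise the size of a largest
matching of crossing edges.

\begin{proposition}\label{prop:cuts}
Let $k\ge1$. A cut of rank at most $k$ is a $(2^k,k)$-cut, and a cut of
sm-value at most $k$ is a $(2^k,1)$-cut.
\end{proposition}

\begin{proof}
A matrix of rank at most $k$ over $\FF_2$ has at most $2^k$ distinct rows
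and at most $2^k$ distinct columns. A staircase of length $p$ gives a
triangular $p\times p$ submatrix with ones on the diagonal, so $p\le k$.
This proves the first claim. A split has rank at most $1$. A cut with no
matching of size $k+1$ has a vertex cover of size at most $k$ by K\"onig's
theorem, and hence rank at most $k$. It also has no two adjacent classes
with more than $k$ vertices each.
\end{proof}

\section{Sketching the edges across a cut}\label{sec:sketch}

Fix an $(s,t)$-cut $\cut A$ with both sides non-empty. A partial solution
on $A$ will ask for some number $a_X$ of crossing edges at each class $X$.
There may be about $n^s$ such vectors $a$. In this section we cover them by
about $n^t$ sets, within each of which one vector can stand in for another.

A \emph{transport} is a matrix $x\in\NN^{\cl(A)\times\cl(\compl A)}$ that is
zero on non-adjacent pairs. It is \emph{proper} if row $X$ sums to at most
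$2|X|$ and column $Y$ to at most $2|Y|$, for all $X$ and $Y$. The crossing
edges of a multigraph of maximum degree two whose edges are edges of $G$
give a proper transport when counted by class. The entries of a proper
transport sum to at most $n$. We say that a vector $a'\in\NN^{\cl(A)}$
\emph{can replace} the row sums of $x$ if there is a transport $x'$ with
row sums $a'$, with the same column sums as $x$, and with
\begin{equation}\label{eq:keep}
x'_{XY}\ \ge\ \min\{x_{XY},\,2s\}\qquad\text{for all }X,Y.
\end{equation}
Condition \eqref{eq:keep} will let us keep the few edges that hold a
solution together.

Let $J=\lfloor\log n\rfloor+1$, so that $n<2^J\le 2n$. A \emph{sketch} of
$A$ consists of partitions $\PP_0,\dots,\PP_J$ of $\cl(A)$, each refining
the previous one and with $\PP_J$ the partition into singletons, and of a
number $g_j(K)\in\NN$ for each \emph{level} $j$ and each part $K\in\PP_j$,
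subject to the following constraints:
\begin{itemize}
\item[(S1)] All numbers at level $J$ are zero. If $j<J$ and $K\in\PP_j$ is
the union of the parts $K_1,\dots,K_m\in\PP_{j+1}$, then
\[0\ \le\ g_j(K)-2\sum_{i=1}^m g_{j+1}(K_i)\ <\ 2m.\]
\item[(S2)] At each level $j$, at most $t$ parts have $g_j(K)\ge 4s^2$.
\end{itemize}
A vector $a\in\NN^{\cl(A)}$ \emph{fits} the sketch if
$\lfloor a(K)/2^j\rfloor=g_j(K)$ for all $j$ and all $K\in\PP_j$. This is a
system of linear inequalities in $a$.

We fix an order on $\cl(A)$ and call the first class of a part $K$ its
\emph{leader}, $\lead(K)$. A class that is a leader at some level is a
leader at all higher levels.

\begin{lemma}\label{lem:count}
There are at most $2^{O(s\log s)}n^{t+1}$ sketches of $A$, and they can be
listed in time $2^{O(s\log s)}n^{t+O(1)}$.
\end{lemma}

\begin{proof}
For each class, record the highest level at which it is not a leader, if
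there is one, and the leader of its part at that level. This determines the
partitions, so there are at most $(sJ+1)^s$ choices for them. The sets that
occur as parts form a laminar family, so there are fewer than $2s$ of them,
and each such set $K$ is a part on an interval of levels.

We choose the numbers from level $J$ downwards. At the top of the interval
of $K$, (S1) leaves at most $2s$ values for $g_j(K)$. At every other level
of the interval, $g_j(K)$ is $2g_{j+1}(K)$ plus one bit. As $j$ decreases,
the value $g_j(K)$ therefore passes through three phases, each possibly
empty: it is zero, it lies between $1$ and $4s^2-1$, and it is at least
$4s^2$. Record the two boundaries between the phases, in at most $(J+2)^2$
ways. The bits of the first phase are zero. The second phase has at most
$1+\log(4s^2)$ levels, so its bits can be chosen in at most $8s^2$ ways. By
(S2), the third phases of all the sets together contain at most $tJ$ bits.
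The number of sketches is thus at most
\[
(sJ+1)^s\,\bigl(2s\cdot(J+2)^2\cdot 8s^2\bigr)^{2s}\,2^{tJ}
\ \le\ (s\log n)^{O(s)}(2n)^t .
\]
The bound follows since $t\le s$ and $(\ln n)^p\le p!\,n$ for every
$p\in\NN$. To list the sketches we run through these descriptions. Phase
boundaries that make a second phase too long, or that violate (S2), are
discarded before any bits are chosen.
\end{proof}

\begin{lemma}\label{lem:replace}
For every proper transport $x$ there is a sketch $\Gamma$ such that the
vector of row sums of $x$ fits $\Gamma$, and every vector that fits
$\Gamma$ can replace it.
\end{lemma}

\begin{proof}
Let $a$ be the vector of row sums. Call a pair $(X,Y)$ \emph{$j$-heavy} if
$x_{XY}\ge 4s\cdot 2^j$. Let $D_j$ be the digraph on $\cl(A)$ with an arc
from $X$ to $X'$ whenever there is a $j$-heavy pair $(X,Y)$ with $Y$
adjacent to $X'$. Let $\PP_j$ be the partition into strong components of
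$D_j$, and put $g_j(K)=\lfloor a(K)/2^j\rfloor$. Every arc of $D_{j+1}$ is
an arc of $D_j$, and $D_J$ has no arcs, so the partitions are as required.
Constraint (S1) holds because $a(K)\le n<2^J$ and $a(K)=\sum_i a(K_i)$.

We check (S2) at level $j$. If no class of a part $K$ is in a $j$-heavy
pair, then no arc starts in $K$. So $K$ is a single class with
$a(K)<s\cdot4s\cdot 2^j$, and $g_j(K)<4s^2$. List the remaining parts as
$K_1,\dots,K_p$ so that no arc goes from a later part to an earlier one,
and pick $j$-heavy pairs $(X_i,Y_i)$ with $X_i\in K_i$. For $h<i$ the class
$X_h$ is not adjacent to $Y_i$, as otherwise there would be an arc from
$X_i$ to $X_h$. The pairs thus form a staircase. Since $x$ is proper and
$x_{X_iY_i}\ge4s$, all its classes have at least $2s$ vertices. Hence
$p\le t$, and we have defined a sketch $\Gamma$ that $a$ fits.

Now let $a'$ fit $\Gamma$ and put $\delta=a'-a$. Then $|\delta(K)|<2^j$ for
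every $K\in\PP_j$. Write $\mathbf 1_X$ for the unit vector of a class $X$,
and let
\[\delta^j=\sum_{K\in\PP_j}\delta(K)\,\mathbf 1_{\lead(K)}.\]
We have $\delta^0=0$ by integrality, and $\delta^J=\delta$. For
$K\in\PP_{j+1}$ let $K^+$ be the part of $\PP_j$ containing $K$. Summing
the differences $\delta^{j+1}-\delta^j$ gives
\begin{equation}\label{eq:telescope}
\delta=\sum_{j=0}^{J-1}\ \sum_{K\in\PP_{j+1}}
\delta(K)\bigl(\mathbf 1_{\lead(K)}-\mathbf 1_{\lead(K^+)}\bigr).
\end{equation}
A term is non-zero only if $\lead(K)$ is a leader at level $j+1$ but not at
level $j$. This happens at most once for each class, so there are at most
$s$ non-zero terms.

Such a term asks us to move $\mu=|\delta(K)|<2^{j+1}$ units from one row to
another, and the two rows lie in the same strong component of $D_j$. Take a
directed path in $D_j$ from the row that is to lose to the row that is to
gain. For each of its arcs, from $X$ to $X'$ say, take a $j$-heavy pair
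$(X,Y)$ with $Y$ adjacent to $X'$. Subtract $\mu$ from entry $(X,Y)$ and
add $\mu$ to entry $(X',Y)$. This leaves the column sums unchanged, and it
changes the row sums by exactly the given term. Let $x'$ be the result of
doing so for all terms, where heaviness always refers to the original $x$.
By \eqref{eq:telescope} the row sums of $x'$ are $a'$, and $x'$ is zero on
non-adjacent pairs.

A path decreases an entry $(X,Y)$ at most once, and then by less than
$2^{j+1}\le x_{XY}/(2s)$. There are at most $s$ paths, so
$x'_{XY}\ge x_{XY}/2$. Only entries with $x_{XY}\ge4s$ are ever decreased,
and \eqref{eq:keep} follows.
\end{proof}

\section{Dynamic programming parameterized by rank-width}\label{sec:dp}

In this section we are given an $(s,t)$-decomposition of $G$ and traverse
it from the leaves to the root. As in \cite{ST}, we store at each node a
small set of \emph{certificates}, or partial solutions, in such a way that
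a \emph{witness} for a yes-instance is never lost. The new difficulty is
that two certificates can be combined in far more ways than we have time to
list. We therefore search for one combination per sketch by integer
programming.

We first describe what the framework requires of a problem. Every witness
has a \emph{restriction} to each node $w$, which is a certificate at $w$.
The certificates at the root are the witnesses themselves. A leaf has a
constant number of certificates. A certificate $c$ at a non-root node $w$
has a \emph{demand} $a(c)\in\NN^{\cl(V_w)}$, with $a(c)_X\le2|X|$, and a
\emph{label}. At each node there are at most $2^{O(s\log s)}n$ possible
labels.

Let $c_1,c_2$ be certificates at the children $w_1,w_2$ of $w$. A
\emph{plan} for them is a matrix $e\in\NN^{\cl(V_{w_1})\times\cl(V_{w_2})}$
that is zero on non-adjacent pairs, with row sums at most $a(c_1)$ and
column sums at most $a(c_2)$. It says how many edges to add between each
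pair of classes. For a class $X$ of either child, the \emph{remainder}
$\rho_X$ is its demand minus the sum of its row or column in $e$. The
\emph{pattern} of $e$ consists of the support of $e$, the support of
$\rho$, and the sum of all entries of $e$. For each plan, the problem
specifies a non-empty set $c_1\oplus_e c_2$ of objects, one of which can be
built in polynomial time. We require two properties.

\begin{itemize}
\item[(R1)] Either all members of $c_1\oplus_e c_2$ are certificates at
$w$, or none is. If they are, and $w$ is not the root, then they have a
common label, and their demand at a class $Z$ is $\sum_{X\subseteq Z}\rho_X$.
Whether they are certificates, and their label, can be found in polynomial
time from $c_1$, $c_2$ and the pattern of $e$. If a witness restricts to
$c_1$ and $c_2$, then its restriction to $w$ lies in $c_1\oplus_e c_2$ for
some plan $e$.
\item[(R2)] Let a witness restrict to $c$ at a non-root node $w$. Then
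there is a sketch $\Gamma$ of $V_w$ that $a(c)$ fits, with the following
property. For every certificate $c'$ at $w$ that has the label of $c$ and
whose demand fits $\Gamma$, some witness restricts to $c'$ at $w$ and has
the same restrictions as the given witness at all nodes disjoint from $w$.
\end{itemize}

At a leaf we store all certificates. At an inner node other than the root
we run the following procedure, which has one slot for each pair of a
sketch and a label.

\begin{tabbing}
xx\=xx\=xx\=xx\=\kill
\rule{\textwidth}{0.25pt}\\
\textbf{Procedure} \textsc{Join} (on node $w$, given the sets $S_1,S_2$ stored at its children)\\[-0.5em]
\rule{\textwidth}{0.25pt}\\
\>\textbf{for} each $c_1\in S_1$, $c_2\in S_2$ and each sketch $\Gamma$ of $V_w$ \textbf{do}\\
\>\>\textbf{for} each pattern that yields certificates, with label $\lambda$ say, \textbf{do}\\
\>\>\>look for a plan $e$ with this pattern whose resulting demand fits $\Gamma$\\
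\>\>\>\textbf{if} there is one and slot $(\Gamma,\lambda)$ is empty \textbf{then}\\
\>\>\>\>put a member of $c_1\oplus_e c_2$ in the slot\\
\>\textbf{return} the certificates in the slots\\[-0.5em]
\rule{\textwidth}{0.25pt}
\end{tabbing}

At the root we do the same search without sketches, and we accept if any
plan is found.

\begin{lemma}\label{lem:join}
If (R1) and (R2) hold, then the algorithm decides whether a witness exists,
in time $2^{O(s^2\log s)}n^{3t+O(1)}$.
\end{lemma}

\begin{proof}
If the algorithm accepts, then it has found a certificate at the root,
which is a witness. Conversely, suppose that there is a witness. Call a
processed node \emph{current} if its parent is not yet processed. The
current nodes are pairwise disjoint. We claim that until the root is
processed, some witness restricts to a stored certificate at every current
node.

Processing a leaf clearly maintains this. Let $w$ be an inner node other
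than the root, and take a witness as in the claim just before $w$ is
processed. Let $c$ be its restriction to $w$, let $\lambda$ be the label of
$c$, and let $\Gamma$ be given by (R2). By (R1), $c$ arises by some plan
from two stored certificates, so \textsc{Join} fills the slot
$(\Gamma,\lambda)$ with a certificate $c'$. By (R2), some witness restricts
to $c'$ at $w$ and is unchanged at the other current nodes. This proves the
claim, and by (R1) the search at the root then succeeds.

By Lemma~\ref{lem:count}, a stored set has at most $2^{O(s\log s)}n^{t+2}$
members. There are at most $2^{s^2+2s}(2n+1)$ patterns. The remainders and
the resulting demand are affine functions of $e$. So being a plan, having a
given pattern and fitting a given sketch are linear inequalities in at most
$s^2$ integer variables, and Theorem~\ref{thm:ilp} applies. Multiplying the
numbers of pairs $c_1,c_2$, of sketches and of patterns by the time for one
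integer program gives the bound.
\end{proof}

It remains to establish (R1) and (R2) for our two problems. In outline this
goes as follows.

\paragraph{Hamiltonian Cycle.}
The demand counts the missing edges at each class, and the label records
connectivity. Two cycles that leave a cut through the same class can be
merged, so we let a certificate treat them as already connected.

\paragraph{Edge Dominating Set.}
We look for a vertex cover with a matching inside it. The demand counts the
vertices waiting to be matched across the cut. The label records the cost,
and which classes lie completely in the cover.

\subsection{Hamiltonian Cycle}

\subsubsection{The problem.}
We must decide whether $G$ has a cycle through all its vertices. By a
\emph{2-factor} we mean a 2-regular multigraph on $V$ all of whose edges
are edges of $G$. A doubled edge is allowed and counts as a cycle. Since
$n\ge3$, a connected 2-factor is a Hamiltonian cycle.

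\subsubsection{The certificates and $\oplus$.}
Let $F$ be a multigraph of maximum degree at most two, with edges from $G$,
whose vertex set contains $V_z$. A vertex of $V_z$ is \emph{open at $z$} if
its degree in $F[V_z]$ is less than two. For each class of $V_z$, the
vertices of the class that are open at $z$ form a \emph{link} of $z$. Note
that the links of $z$ depend only on $F[V_z]$. For a set $\DD$ of nodes,
the \emph{$\DD$-components} of $F$ are the components of the hypergraph
formed by the edges of $F$ and the links of the nodes in $\DD$. If there is
just one, $F$ is \emph{$\DD$-connected}.

A witness is a 2-factor that is $\DD$-connected for the set $\DD$ of all
nodes, and its restriction to $w$ is $F[V_w]$. Every Hamiltonian cycle is a
witness. The converse direction is the case $\DD=\emptyset$ of the next
lemma. The switching in its proof goes back to Kotzig \cite{Kotzig} and was
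used for clique-width in \cite{BKK}.

\begin{lemma}\label{lem:switch}
Let $F$ be a witness and let $\DD$ be a set of nodes closed under taking
descendants. Then some $\DD$-connected 2-factor has the same restrictions
as $F$ at all nodes of $\DD$.
\end{lemma}

\begin{proof}
Among the witnesses with these restrictions, let $F$ have the fewest
cycles. It suffices to show that every link of a node $z\notin\DD$ lies
within one cycle. Suppose that such a link contains vertices $u,u'$ of
different cycles. As they are open at $z$, there are edges $uv$ and $u'v'$
of $F$ with $v,v'\notin V_z$. Replace these by $uv'$ and $u'v$, which are
edges of $G$ because $u$ and $u'$ are in the same class of $V_z$. This
merges the two cycles.

The restriction to a node $y$ can change only if $V_y$ meets both $V_z$ and
$\compl{V_z}$. Then $y$ is a proper ancestor of $z$, so $y\notin\DD$. For
such a node, $u$ and $u'$ are in the same class of $V_y$, the sum of their
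degrees in $F[V_y]$ is unchanged, and so is every other degree in $F[V_y]$.
Hence each link keeps its members outside $\{u,u'\}$, and it meets
$\{u,u'\}$ after the switch exactly if it did before. Since $u$ and $u'$
now lie on one cycle, we have a witness with fewer cycles, a contradiction.
\end{proof}

For a non-root node $w$, let $\DD_w$ consist of $w$ and its descendants. A
certificate at $w$ is a multigraph $c$ on $V_w$ of maximum degree at most
two, with edges from $G$, such that every $\DD_w$-component contains a
vertex open at $w$. A vertex $u$ has $2-\deg_c(u)$ \emph{ports}, and the
demand of a class is its number of ports. The ports of a class all lie in
one $\DD_w$-component, because of the links of $w$. So the components
induce a partition of the support of $a(c)$, with one block per component,
and this partition is the label. There are at most $(s+1)^s$ labels.

The restriction of a witness to $w$ is a certificate. Indeed, a
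$\DD_w$-component with no vertex open at $w$ is left by no edge, and it
meets no link of a node outside $\DD_w$. It would therefore disconnect the
witness.

The members of $c_1\oplus_e c_2$ are obtained from the union of $c_1$ and
$c_2$ by adding $e_{XX'}$ edges between ports of $X$ and ports of $X'$, for
all $X$ and $X'$, using each port at most once.

\subsubsection{Correctness of \textsc{Join}.}

\begin{lemma}\label{lem:hc}
These certificates satisfy (R1) and (R2).
\end{lemma}

\begin{proof}
For (R1), the formula for the demand and the statement on restrictions are
immediate. Form a graph on the classes of the two children that have
positive demand. Join $X$ and $X'$ if they are in the same block of the
label of $c_1$ or $c_2$, or if $e_{XX'}>0$, or if $\rho_X,\rho_{X'}>0$ and
they lie in the same class of $V_w$. The components of this graph
correspond to the $\DD_w$-components of any member of $c_1\oplus_e c_2$. At
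a non-root node we have a certificate exactly if each component contains a
class with positive remainder, and the label can then be read off. At the
root we have a witness exactly if $\rho=0$ and the graph is connected. All
of this is determined by $c_1$, $c_2$ and the pattern.

For (R2), let $F$ be a witness, let $A=V_w$ and $c=F[A]$, and let $\DD$
consist of all nodes except the proper ancestors of $w$. By
Lemma~\ref{lem:switch} we may assume that $F$ is $\DD$-connected. The edges
of $F$ crossing $\cut A$ give a proper transport $x$ with row sums $a(c)$.
Let $\Gamma$ be the sketch from Lemma~\ref{lem:replace}. Given $c'$ as in
(R2), let $x'$ be a transport showing that $a(c')$ can replace $a(c)$.

Call the $\DD_w$-components of $c$ \emph{inner}. Call the components formed
by $F[\compl A]$ and the links of the nodes disjoint from $w$ \emph{outer}.
The crossing edges of $F$ form a connected bipartite multigraph on the
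inner and outer components. Take a minimal subtree of it that contains all
the inner components, and let $R$ be its edge set. There are at most $s$
inner components, and every outer component in the subtree has degree at
least two, so $|R|<2s$.

We build $F'$ from $c'$ and $F[\compl A]$ by pairing the ports on the two
sides according to $x'$. The row and column sums of $x'$ are exactly the
numbers of ports of the classes, so this gives a 2-factor. By
\eqref{eq:keep}, $x'_{XY}$ is at least the number of edges of $R$ between
$X$ and $Y$. We can therefore start the pairing as follows: for each edge
$uv\in R$ with $u\in A$, we pair a port of $v$ with a port of $c'$ in the
class of $u$. Since $c'$ has the same label as $c$, these edges connect all
$\DD_w$-components of $c'$ through the outer components. Every outer
component has a port, and so it is attached to a component of $c'$. Thus
$F'$ is $\DD$-connected and is a witness. It restricts to $c'$ at $w$ and
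agrees with $F$ on $\compl A$.
\end{proof}

\begin{theorem}\label{thm:hc}
Given a graph with an $(s,t)$-decomposition, \HC\ can be solved in time
$2^{O(s^2\log s)}n^{3t+O(1)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:switch}, a witness exists exactly if $G$ is Hamiltonian.
Now apply Lemmas~\ref{lem:join} and~\ref{lem:hc}.
\end{proof}

\subsection{Edge Dominating Set}

\subsubsection{The problem.}
Given $G$ and an integer $q$, we must decide whether some set of at most
$q$ edges has endpoints that form a vertex cover. We use a standard
reformulation. A witness is a pair $(C,M)$, where $C$ is a vertex cover,
$M$ is a matching of $G[C]$, and $|C|-|M|\le q$.

Given a witness, $M$ together with one edge at each non-isolated vertex of
$C\setminus V(M)$ is a solution with at most $|C|-|M|$ edges. Conversely,
given a solution $E'$, let $C=V(E')$ and let $M$ be a maximal matching
within $E'$. Each vertex of $C\setminus V(M)$ has its own edge of $E'$ to
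$V(M)$, so $|E'|\ge|M|+(|C|-2|M|)$, and $(C,M)$ is a witness.

\subsubsection{The certificates and $\oplus$.}
A certificate at a non-root node $w$ is a triple $(C,M,R)$, where $C$ is a
vertex cover of $G[V_w]$, $M$ is a matching of $G[C]$, and
$R\subseteq C\setminus V(M)$ is a set of \emph{reserved} vertices. A witness
restricts to the parts of its cover and matching inside $V_w$, and the
reserved vertices are those matched to $\compl{V_w}$. The demand of a class
$X$ is $|R\cap X|$. The label consists of the \emph{cost} $|C|-|M|$ and the
set $U$ of classes not contained in $C$. There are at most $2^s(n+1)$
labels.

The members of $c_1\oplus_e c_2$ are obtained by taking the union of the
two triples and matching $e_{XX'}$ reserved vertices of $X$ to reserved
vertices of $X'$, for all $X$ and $X'$. These vertices are then no longer
reserved. At the root we identify $(C,M,\emptyset)$ with $(C,M)$.

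\subsubsection{Correctness of \textsc{Join}.}

\begin{lemma}\label{lem:eds}
These certificates satisfy (R1) and (R2).
\end{lemma}

\begin{proof}
Let $U_1,U_2$ be the sets in the labels of $c_1,c_2$. The union of the two
covers is a vertex cover of $G[V_w]$ exactly if no class in $U_1$ is
adjacent to a class in $U_2$. The new set $U$ consists of the classes of
$V_w$ that contain a member of $U_1\cup U_2$. The new cost is the sum of
the two costs minus the sum of the entries of $e$. At the root we also need
$\rho=0$ and cost at most $q$. The rest of (R1) is immediate.

For (R2), let $(C,M)$ be a witness with restriction $c$ at $w$, and let
$A=V_w$. The edges of $M$ crossing $\cut A$ give a proper transport $x$
with row sums $a(c)$. Take $\Gamma$ from Lemma~\ref{lem:replace}, let
$c'=(C',M',R')$ be as in (R2), and let $x'$ show that $a(c')$ can replace
$a(c)$. Use $C'$ and $M'$ inside $A$, keep $C$ and $M$ inside $\compl A$,
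and match $R'$ according to $x'$ to those vertices of $\compl A$ that $M$
matched into $A$. The number of crossing matching edges and the cost inside
$A$ are unchanged, and hence so is the total cost. The restrictions at
nodes disjoint from $w$ are also unchanged.

It remains to see that every crossing edge $u'v$ with $u'\in A\setminus C'$
is covered. As $c$ and $c'$ have the same label, the class of $u'$ contains
a vertex $u\notin C$. Since $uv$ is an edge, we get $v\in C$.
\end{proof}

\begin{theorem}\label{thm:eds}
Given a graph with an $(s,t)$-decomposition, \EDS\ can be solved in time
$2^{O(s^2\log s)}n^{3t+O(1)}$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:join} and~\ref{lem:eds}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Given only a graph of rank-width or clique-width at most $k$, \HC\ and
\EDS\ can be solved in time $2^{2^{O(k)}}n^{3k+O(1)}$. Unless ETH fails,
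neither can be solved in time $f(k)n^{o(k)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rw} and Proposition~\ref{prop:cuts} we can compute a
$(2^k,k)$-decomposition, to which we apply Theorems~\ref{thm:hc}
and~\ref{thm:eds}. The lower bound is Theorem~\ref{thm:known}, which
carries over to rank-width by Theorem~\ref{thm:rw}.
\end{proof}

By Proposition~\ref{prop:cuts}, a decomposition with all sm-values at most
$k$ has $t=1$. For such decompositions the same algorithms run in FPT time,
as do those of \cite{ST}, though with a worse dependence on $k$.

\section{Hard instances of small rank-width}\label{sec:lower}

In this section we show that the known exponents for \MC\ and \GC\ are
optimal. Both reductions start from \VP: given vectors
$b_1,\dots,b_m\in\NN^d$ in unary, decide whether there are signs
$\sigma_i\in\{+1,-1\}$ with $\sum_i\sigma_ib_i=0$. We write $L$ for the
input length and $b_i(u)$ for coordinate $u$ of $b_i$. The following bound
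is standard.

\begin{lemma}\label{lem:vp}
Unless ETH fails, \VP\ cannot be solved in time $f(d)L^{o(\sqrt d)}$.
\end{lemma}

\begin{proof}
Under ETH, there is no $f(\kappa)N^{o(\kappa)}$ algorithm for finding a
clique with one vertex in each of $\kappa$ given disjoint sets
$V_1,\dots,V_\kappa$ in a graph with vertex set $\{1,\dots,N\}$
\cite{CHKX}. Take a coordinate for each index $i$, for each pair $\{i,j\}$
and for each ordered pair $(i,j)$ of distinct indices, so that
$d\le2\kappa^2$. A vertex $v\in V_i$ gives the vector with $1$ in
coordinate $i$ and $v$ in all coordinates $(i,j)$. An edge $uv$ with
$u\in V_i$ and $v\in V_j$ gives the vector with $1$ in coordinate
$\{i,j\}$, with $N-u$ in $(i,j)$ and with $N-v$ in $(j,i)$. All other
entries are zero. Let $\tau$ have $N$ in the ordered coordinates and $1$ in
the others. The cliques sought correspond to the subfamilies with sum
$\tau$.

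Let $B$ be the sum of all the vectors. We may assume $\tau\le B$, since
otherwise there is no solution. Add the two vectors $2B-\tau$ and $B+\tau$.
In a partition into two subfamilies of sum $2B$ each, these two are
separated, and the vectors accompanying $2B-\tau$ sum to $\tau$. The
converse is clear.
\end{proof}

For \MC\ we use that the inner product matrix of $\FF_2^h$ has rank $h$
over $\FF_2$, but rank $2^h-1$ over the reals.

\begin{theorem}\label{thm:maxcut}
Unless ETH fails, \MC\ cannot be solved in time $f(k)n^{2^{o(k)}}$ on
graphs of rank-width at most $k$.
\end{theorem}

\begin{proof}
Given an instance of \VP, let $h=\lceil\log(d+1)\rceil$ and identify the
coordinates with distinct non-zero vectors of $\FF_2^h$. For each $i$
create a \emph{hub} $p_i$. For each $i$ and each coordinate $u$, create the
following \emph{typed} vertices, all belonging to $p_i$:
\begin{itemize}
\item $b_i(u)$ \emph{left} vertices of type $u$ and sign $+1$;
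\item for every $v\in\FF_2^h$, $b_i(u)$ \emph{right} vertices of type $v$
and sign $-(-1)^{\langle u,v\rangle}$.
\end{itemize}
Join a left vertex of type $u$ to a right vertex of type $v$ whenever
$\langle u,v\rangle=1$, regardless of their hubs. Let $E_0$ be the number
of these \emph{typed edges}. Then tie each typed vertex to its hub by
$E_0+1$ new paths, of length two if its sign is $+1$ and of length three if
it is $-1$. Let $E_1$ be the number of edges on these paths. The graph has
size polynomial in $L$.

View a cut as an assignment of values $\pm1$ to the vertices, and let
$\sigma_i$ be the value of $p_i$. If every typed vertex has the value of
its hub times its sign, then all $E_1$ path edges can be cut. Otherwise
more than $E_0$ of them are uncut. So a maximum cut is of the first kind.
Put $y=\sum_i\sigma_ib_i$. The values of the left vertices of type $u'$ sum
to $y(u')$, and those of the right vertices of type $v$ sum to
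$-\sum_u(-1)^{\langle u,v\rangle}y(u)$. Hence the sum, over all typed
edges, of the product of the values of the two ends is
\[
-\sum_{u,u'}y(u)\,y(u')\sum_{v:\ \langle u',v\rangle=1}(-1)^{\langle u,v\rangle}
\ =\ 2^{h-1}\sum_u y(u)^2 .
\]
Here we used that the inner sum is $-2^{h-1}$ for $u=u'$, and zero for
distinct non-zero $u,u'$. The number of typed edges that are cut is
therefore $E_0/2-2^{h-2}\sum_u y(u)^2$. So there is a cut of size
$E_1+E_0/2$ exactly if we have a yes-instance.

Order the vertices hub by hub. Each hub is followed by its typed vertices,
and each typed vertex is directly followed by the inner vertices of its
paths, one path at a time. In any prefix, at most three vertices have a
path edge leaving the prefix. The typed edges contribute a matrix of rank
at most $2h$ to any cut. By subadditivity of rank, the rank-width is at
most $k=2h+3$. An exponent $2^{o(k)}=d^{o(1)}$ would thus contradict
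Lemma~\ref{lem:vp}.
\end{proof}

For \GC\ we use that a color class interacts with the other side of a cut
through a subspace, and that $\FF_2^{2h}$ has at least $2^{h^2}$ subspaces
of dimension $h$. Subspaces were exploited in this way for
\textsc{Independent Set} in \cite{BKN}.

\begin{theorem}\label{thm:col}
Unless ETH fails, \GC\ cannot be solved in time $f(k)n^{2^{o(k^2)}}$ on
graphs of rank-width at most $k$.
\end{theorem}

\begin{proof}
Given an instance of \VP, let $B=\sum_ib_i$. We may assume that $B\ne0$ and
that its entries are even. Introduce a \emph{bin} $(\varepsilon,u)$ of
capacity $B(u)/2$ for each sign $\varepsilon$ and coordinate $u$. A choice
of signs is a solution exactly if no capacity is exceeded when each $i$
puts $b_i(u)$ units into bin $(\sigma_i,u)$ for every $u$. Let
$h=\lceil\sqrt{\log(2d)}\,\rceil$, and give the bins $\beta$ distinct
$h\times h$ matrices $M_\beta$ over $\FF_2$. Let $D=2\sum_uB(u)$. The graph
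has the following parts.

\begin{enumerate}
\item A clique, the \emph{palette}. It has two vertices named $+1$ and
$-1$, it has $D$ \emph{spare} vertices, and for each bin it has as many
\emph{bin vertices} as the capacity. Its size $Q$ is the number of colors
allowed, and we name the colors by the palette vertices.
\item For each $i$ a \emph{switch} $r_i$, adjacent to the whole palette
except $+1$ and $-1$.
\item For each $i$ and each bin $(\varepsilon,u)$, $b_i(u)$
\emph{consumers}. All $D$ consumers form a clique and are adjacent to $+1$
and $-1$.
\item For each consumer of $i$ and $(\varepsilon,u)$, a \emph{guard} clique
of $D$ vertices. These are adjacent to the consumer, to $r_i$, and to the
whole palette except $\varepsilon$ and the spare vertices.
\item For each consumer and each bin vertex, $h$ \emph{copies} and a
\emph{tie} clique of $Q-1$ vertices adjacent to the original and to its
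copies. The copies of a consumer of bin $\beta$ have as types the rows of
$[\,I\mid M_\beta\,]$. The copies of a bin vertex of bin $\gamma$ have as
types the rows of $[\,M_\gamma^{T}\mid I\,]$. A copy of a consumer is
adjacent to a copy of a bin vertex if their types have inner product $1$.
\end{enumerate}

The graph has size polynomial in $L$. In a $Q$-coloring, the tie cliques
force every copy to have the color of its original. The inner products
between the copies of a consumer of $\beta$ and those of a bin vertex of
$\gamma$ form the matrix $M_\beta+M_\gamma$, which is zero exactly if
$\beta=\gamma$. So the whole effect of part 5 is to forbid each consumer
the colors of all bins other than its own.

Suppose that there is a $Q$-coloring, and let $\sigma_i$ be the color of
$r_i$. The guard clique of a consumer of $i$ and $(\sigma_i,u)$ cannot use
the color $\sigma_i$, so it uses all $D$ spare colors. The consumer must
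then have a color of its own bin. As consumers have distinct colors, no
capacity is exceeded.

Conversely, given a solution, color $r_i$ with $\sigma_i$. Give the
consumers of $i$ and $(\sigma_i,u)$, over all $i$ and $u$, distinct colors
of their bins, and give their guards the spare colors. Give the remaining
consumers distinct spare colors. The guard clique of such a consumer of $i$
can use $-\sigma_i$ and the other $D-1$ spare colors. The coloring extends
to the copies and the tie cliques.

To bound the rank-width we divide the edges into three groups. The edges
between copies contribute rank at most $4h$ to any cut. The edges among
consumers, and the edges from the palette to the palette, switches,
consumers and guards, are determined by eight roles: $+1$, $-1$, spare
vertex, bin vertex, switch, consumer, and guard of either sign. They
contribute rank at most $8$. Call the other edges \emph{local}. List first
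the palette, each bin vertex followed by its copies and its tie clique.
Then list each switch $r_i$ followed by the consumers of $i$, each consumer
followed by its copies, its tie clique and its guard clique. The vertices
of a prefix that have local edges leaving it fall into at most four sets:
the current switch, the current consumer or bin vertex, its copies, and the
listed part of the current tie or guard clique. Within each set, all
vertices have the same local neighbors outside the prefix. So the
rank-width is at most $k=4h+12=O(\sqrt{\log d})$, and an exponent
$2^{o(k^2)}=d^{o(1)}$ would contradict Lemma~\ref{lem:vp}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Under ETH, and allowing a factor $f(k)$, the exponent of $n$ on graphs of
rank-width $k$ is $\Theta(k)$ for \HC\ and \EDS, it is $2^{\Theta(k)}$ for
\MC, and it is $2^{\Theta(k^2)}$ for \GC. The first three problems behave
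alike for clique-width, and rank-width separates them. In \HC\ and \EDS\ a
solution sends a bounded number of edges from each vertex across a cut, and
these edges can be rerouted. This is what let us handle all cuts of small
rank, which include the splits and small matchings treated in \cite{ST}.

The factor $f(k)$ in Theorem~\ref{thm:main} is doubly exponential. When a
clique-width expression is available, the algorithms of \cite{FGLS14,BKK}
have no such factor, and we do not know whether it can be removed for
rank-width. Our algorithms also discard solutions, so they do not apply to
counting. Whether Hamiltonian cycles can be counted in time $f(k)n^{O(k)}$
on graphs of rank-width $k$ is a natural next question.

\begin{thebibliography}{99}

\bibitem{BCK} B.~Bergougnoux, V.~Chekan and S.~Kratsch. Tight bounds for
some W[1]-hard problems parameterized by multi-clique-width. Preprint, 2026.

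\bibitem{BKK} B.~Bergougnoux, M.~M.~Kant\'e and O.~Kwon. An optimal XP
algorithm for Hamiltonian cycle on graphs of bounded clique-width.
\emph{Algorithmica} 82, 2020.

\bibitem{BKN} B.~Bergougnoux, T.~Korhonen and J.~Nederlof. Tight lower
bounds for problems parameterized by rank-width. In \emph{STACS}, 2023.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A.~Kanj and G.~Xia. Strong
computational lower bounds via parameterized complexity.
\emph{J. Comput. Syst. Sci.} 72, 2006.

\bibitem{CMR} B.~Courcelle, J.~A.~Makowsky and U.~Rotics. Linear time
solvable optimization problems on graphs of bounded clique-width.
\emph{Theory Comput. Syst.} 33, 2000.

\bibitem{DM} A.~L.~Dulmage and N.~S.~Mendelsohn. Coverings of bipartite
graphs. \emph{Canad. J. Math.} 10, 1958.

\bibitem{FGLS10} F.~V.~Fomin, P.~A.~Golovach, D.~Lokshtanov and S.~Saurabh.
Intractability of clique-width parameterizations.
\emph{SIAM J. Comput.} 39, 2010.

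\bibitem{FGLS14} F.~V.~Fomin, P.~A.~Golovach, D.~Lokshtanov and S.~Saurabh.
Almost optimal lower bounds for problems parameterized by clique-width.
\emph{SIAM J. Comput.} 43, 2014.

\bibitem{FGLSZ} F.~V.~Fomin, P.~A.~Golovach, D.~Lokshtanov, S.~Saurabh and
M.~Zehavi. Clique-width III: Hamiltonian cycle and the odd case of graph
coloring. \emph{ACM Trans. Algorithms} 15, 2019.

\bibitem{GHO} R.~Ganian, P.~Hlin\v{e}n\'y and J.~Obdr\v{z}\'alek. A unified
approach to polynomial algorithms on graphs of bounded (bi-)rank-width.
\emph{European J. Combin.} 34, 2013.

\bibitem{GHL} M.~C.~Golumbic, T.~Hirst and M.~Lewenstein. Uniquely
restricted matchings. \emph{Algorithmica} 31, 2001.

\bibitem{HO} P.~Hlin\v{e}n\'y and S.~Oum. Finding branch-decompositions and
rank-decompositions. \emph{SIAM J. Comput.} 38, 2008.

\bibitem{Kannan} R.~Kannan. Minkowski's convex body theorem and integer
programming. \emph{Math. Oper. Res.} 12, 1987.

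\bibitem{KR} D.~Kobler and U.~Rotics. Edge dominating set and colorings on
graphs with fixed clique-width. \emph{Discrete Appl. Math.} 126, 2003.

\bibitem{KO} T.~Korhonen and S.~Oum. Branch-width of connectivity functions
is fixed-parameter tractable. arXiv:2601.04756, 2026.

\bibitem{Kotzig} A.~Kotzig. Moves without forbidden transitions in a graph.
\emph{Matematick\'y \v{c}asopis} 18, 1968.

\bibitem{Lampis} M.~Lampis. Parameterized approximation schemes using graph
widths. In \emph{ICALP}, 2014.

\bibitem{Lenstra} H.~W.~Lenstra, Jr. Integer programming with a fixed
number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and
branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.

\bibitem{ST} S.~H.~S\ae{}ther and J.~A.~Telle. Between treewidth and
clique-width. \emph{Algorithmica} 75, 2016. arXiv:1404.7758.

\end{thebibliography}

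\end{document}
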